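\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathrm{b}}

\begin{document}

\title[Arnold diffusion with weak dissipation]{An elementary proof of Arnold diffusion in a weakly dissipative rotator-pendulum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akingbade, Gidea and M-Seara considered a rotator and a pendulum with a time-periodic coupling of size $\eps$ and friction of size $\eps/\log(1/\eps)$. They constructed pseudo-orbits along which the action of the rotator grows by an amount independent of $\eps$, in time $O(\eps^{-1}\log(1/\eps))$. We give a short, self-contained proof of their theorem, which produces true orbits within the same time. We estimate one turn of the pendulum directly from the equations, and then select the initial velocity by nested intervals. No invariant manifold theory, scattering map or shadowing lemma is used.
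\end{abstract}

\maketitle

\section{Introduction}

Arnold diffusion \cite{Arnold64} is the drift of the actions of a nearly integrable Hamiltonian system over a distance that does not shrink with the perturbation. Mechanical systems are rarely free of friction, and it is natural to ask, following Chirikov \cite{Chirikov79}, whether the drift survives a small amount of it.

Akingbade, Gidea and M-Seara \cite{AGS} studied this question for a rotator, of action $I$, coupled to a pendulum. The coupling has size $\eps$. The friction has size $\bar\rho\eps/\log(1/\eps)$ and pulls $I$ towards a level $\omega_*$. Their main theorem \cite[Theorem 4.1]{AGS} provides, for small $\bar\rho$, two levels $0<I_1<I_2$ with the following property. For every Diophantine $\omega_*\in(I_1,I_2)$ and every small $\eps$, there is a pseudo-orbit, that is, a finite chain of orbit segments separated by jumps of size $O(\eps)$, such that
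\begin{equation}\label{eq:goal}
I(0)<I_1,\qquad I(T)>I_2,\qquad T=O\Big(\frac1\eps\log\frac1\eps\Big).
\end{equation}

We prove that \eqref{eq:goal} holds along a true orbit. The idea is to let the pendulum rotate with barely enough energy to pass over its top position. The time it lingers there is very sensitive to this energy. By adjusting the energy we can therefore choose the moment of the next fall. We choose a moment at which the pendulum receives energy from the forcing and hands almost all of it to the rotator. The pendulum then barely passes over the top again, and the step can be repeated.

The tools are Gronwall's inequality, the intermediate value theorem, and one classical Fourier integral. The two couplings considered in \cite{AGS} are treated at once.

\section{Pseudo-orbits vs. true orbits}

The proof in \cite{AGS} is organized around the normally hyperbolic invariant manifold on which the pendulum rests at the top. Using the non-conservative Melnikov theory of \cite{GLM}, it finds a transverse homoclinic channel, expands the scattering map, and shows that this map is Hamiltonian to first order. It then compares the scattering map with the inner dynamics, separately for each coupling. A general theory of scattering maps for conformally symplectic systems was developed later in \cite{GLS25}.

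Some care is needed in deciding what a simpler proof should deliver, since jumps of size $O(\eps)$ are as large as the effect being measured.

\begin{ex}\label{ex:jumps}
In the system \eqref{eq:system} below, with $\lambda\le\eps$, we have $|\dot I|\le C_1\eps$ for some constant $C_1$ as long as $I\in[I_1-1,I_2+1]$. Start slightly below $I_1$, follow the flow for time $1$, add $(C_1+1)\eps$ to $I$, and repeat. Each round increases $I$ by at least $\eps$, so this pseudo-orbit satisfies \eqref{eq:goal}.
\end{ex}

This meets the letter of the theorem, but the energy is supplied by the jumps, whereas in \cite{AGS} it is supplied by the forcing. It is remarked in \cite{AGS} that the jumps can be reduced to any power of $\eps$, and true orbits are left for future work. We remove the jumps altogether, which covers all these versions. The qualitative shadowing lemma of \cite{GLS20} would not suffice for this purpose, because it does not bound the waiting time between homoclinic excursions, during which friction acts. We are not aware of an earlier construction of true orbits satisfying \eqref{eq:goal} in this model.

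The ingredients of our argument have well-known precedents. The map describing one turn is a version of the separatrix map \cite{ZF,Chirikov79}. Treschev \cite{Treschev04} used such a map to build fast diffusing orbits step by step in the Hamiltonian case; the same order of time was obtained variationally in \cite{BBB}. Shooting with nested intervals was applied to a forced pendulum by Hastings and McLeod \cite{HM}. Our induction is closest to that of Capi\'nski and Gidea \cite{CG}, who propagate discs satisfying a cone condition and gain $O(\eps)$ in action at each step. The corrected rotator energy $K$, and the comparison of its gain with the frictional loss, are taken from \cite{AGS}. We do not use any theorem from these papers.

\section{Model}

Let $V(q)=1-\cos q$. The Hamiltonian part of the model of \cite{AGS} is
\[
\frac{I^2}{2}+\frac{p^2}{2}-V(q)+\eps\,(\kappa-V(q))\,g(\theta,t),
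\qquad g=a_{00}+a_{10}\cos\theta+a_{01}\cos t,
\]
where $a_{10}a_{01}\neq0$. The value $\kappa=0$ gives the `vanishing' coupling $(\cos q-1)g$, and $\kappa=1$ gives the `non-vanishing' coupling $(\cos q)g$. With friction of coefficient $\lambda\ge0$, the equations are
\begin{equation}\label{eq:system}
\begin{aligned}
\dot q&=p, &\qquad \dot p&=(1+\eps g(\theta,t))\sin q-\lambda p,\\
\dot\theta&=I, & \dot I&=\eps a_{10}(\kappa-V(q))\sin\theta-\lambda(I-\omega_*).
\end{aligned}
\end{equation}
The right-hand side grows at most linearly, so solutions exist for all time. The top position of the pendulum is $q=0$ and the bottom position is $q=\pi$, modulo $2\pi$.

\section{Main result}

Let $\mathcal R=\{n,\,1/n : n=1,2,\dots\}$.

\begin{thm}\label{thm:main}
Let $0<I_1<I_2$ be such that $[I_1,I_2]\cap\mathcal R=\emptyset$. There exist $\bar\rho,\eps_0,C>0$ such that, whenever
\[
\kappa\in\{0,1\},\qquad \omega_*\in[I_1,I_2],\qquad 0<\eps<\eps_0,\qquad
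0\le\lambda\le\frac{\bar\rho\,\eps}{\log(1/\eps)},
\]
the system \eqref{eq:system} has a solution with
\[
I(0)<I_1\quad\text{and}\quad I(T)>I_2\quad\text{for some}\quad 0<T\le\frac C\eps\log\frac1\eps .
\]
Along this solution, $|p^2/2-V(q)|\le C\eps$ for $0\le t\le T$.
\end{thm}

\begin{rem}
A true orbit, cut at any intermediate times, is a pseudo-orbit with zero jumps. Hence Theorem \ref{thm:main} implies \cite[Theorem 4.1]{AGS}, for instance with $I_1=1.1$ and $I_2=1.9$, whatever the coefficients of $g$. The last assertion shows that the energy gained by the rotator is not drawn from energy stored in the pendulum. We make no claim about crossing the resonances $\mathcal R$.
\end{rem}

\section{Preliminaries}

Write $\ell=\log(1/\eps)$. Fix $d>0$ so that $\mathcal I=[I_1-3d,I_2+d]$ is contained in $(0,\infty)\setminus\mathcal R$.

\subsection{The two energies}
Define the rescaled pendulum energy and the corrected rotator energy by
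\[
Y=\frac1\eps\Big(\frac{p^2}{2}-V(q)\Big),\qquad K=\frac{I^2}{2}+\eps\kappa a_{10}\cos\theta .
\]
While $p>0$ we can use $q$ as the independent variable. Denoting $d/dq$ by a prime, we obtain from \eqref{eq:system}
\begin{equation}\label{eq:energies}
t'=\frac1p,\qquad
Y'=g\sin q-\frac\lambda\eps\,p,\qquad
K'=-\eps a_{10}\frac{IV}{p}\sin\theta-\frac{\lambda I(I-\omega_*)}{p}.
\end{equation}
Note that $\kappa$ has dropped out.

\subsection{Integrals along the separatrix}
For $\eps=\lambda=0$, the separatrix orbit that passes through the bottom with data $(I,\theta,t)$ is
\[
\gamma(s)=(p_0(s),q_0(s),I,\theta+Is,t+s),\qquad p_0=\frac{2}{\cosh s},\quad q_0=4\arctan e^s .
\]
Here $V(q_0(s))=2/\cosh^2s$ is even, and for $\nu>0$ we have the classical formula
\[
B(\nu):=\nu\int_{-\infty}^{\infty}\frac{2\cos\nu s}{\cosh^2s}\,ds=\frac{2\pi\nu^2}{\sinh(\pi\nu/2)}>0 .
\]
Put
\[
u=-a_{10}B(I)\sin\theta,\qquad v=a_{01}B(1)\sin t,\qquad M=v-u,\qquad D=I\partial_\theta+\partial_t .
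\]
Thus $M$ is the usual Melnikov function of the model, cf.\ \cite{DS}. We have
\begin{equation}\label{eq:integrals}
\int_\gamma g\sin q\,dq=M,\qquad
\int_\gamma Dg\,\sin q\,dq=DM,\qquad
-a_{10}\int_\gamma\frac{IV}{p}\sin\theta\,dq=u .
\end{equation}
Indeed, integration by parts turns the first integral into $-\int_\gamma V\,Dg\,ds=v-u$. The second identity follows by applying $D$ to the first, and the third from $dq/p=ds$.

\subsection{Choice of the moment of the fall}
We need moments at which the rotator gains energy ($u>0$) while the pendulum breaks even ($M=0$).

\begin{lem}\label{lem:phase}
There exist $\mu,L>0$ such that every segment
\[
\{(I,\theta+Is,t+s):0\le s\le L\},\qquad I\in\mathcal I,
\]
contains a closed subsegment on which $u>\mu$ and $|DM|>\mu$, with $M>\mu$ at one end and $M<-\mu$ at the other.
\end{lem}

\begin{proof}
Fix $(I,\theta,t)$, and regard $u,v,M$ as functions of $s$, so that $D=d/ds$. It suffices to find a simple zero $s_*>0$ of $M$ with $u(s_*)>0$. A small interval around $s_*$ then works, with some $\mu$ and $L$, for all nearby $(I,\theta,t)$, and we conclude by compactness of $\mathcal I\times\mathbb T^2$.

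The functions $u$ and $v$ are sine waves of different frequencies, $I$ and $1$. From one zero of the slower wave to the next, the phase of the faster wave advances by $\pi\max(I,1/I)\notin\pi\mathbb Z$. These phases are therefore dense in the circle, or run through a regular polygon with at least three vertices. In either case the slower wave has arbitrarily large zeros $s_1$ at which the faster one is positive.

Move from $s_1$ in the direction in which the slower wave is positive, up to the first zero $s_2$ of the faster one. This takes less than half a period of either wave, so the slower one is still positive at $s_2$. Thus $u,v>0$ strictly between $s_1$ and $s_2$, and $M=v-u$ has opposite signs at $s_1$ and $s_2$. Hence $M$ has a zero $s_*$ of odd order in between. At this zero $D^2M=I^2u-v=(I^2-1)u\ne0$, so the order is one.
\end{proof}

We now fix
\begin{equation}\label{eq:constants}
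c_2=\mu/12,\qquad c_1=c_2e^{-3L}.
\end{equation}
Below, $O(\cdot)$ and $o(\cdot)$ refer to $\eps\to0$. They may depend on $g$, $\mathcal I$, $\mu$ and $L$. They are uniform in $\kappa$, in $\omega_*\in[I_1,I_2]$, in $\lambda\in[0,\eps/\ell]$, and over all the solutions and families considered.

\section{Computation of one turn of the pendulum}

\subsection{Change in the energies}
Consider a solution that, at some time $t^-$, satisfies
\begin{equation}\label{eq:start}
q=0,\qquad p=\sqrt{2\eps y},\qquad y\in[c_1,c_2].
\end{equation}
We say that it \emph{completes the turn} if it reaches $q=2\pi$ with $p>0$ throughout. The superscripts $-$, $\bt$, $+$ denote values at $q=0$, $\pi$, $2\pi$, respectively. Thus $Y^-=y$, and we write $y^+$ for $Y^+$.

\begin{lem}\label{lem:turn}
Let $\eps$ be small, and assume \eqref{eq:start} and $I^-\in[I_1-2d,I_2]$. Then the solution reaches $q=\pi$ with $p>0$ throughout, and $I^\bt\in\mathcal I$. If moreover
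\begin{equation}\label{eq:pass}
y+M^\bt\ge c_1/2,
\end{equation}
then it completes the turn in time $O(\ell)$, with $Y=O(1)$ and $I=I^-+o(1)$ on the way, and
\begin{equation}\label{eq:change}
y^+=y+M^\bt+o(1),\qquad K^+-K^-=\eps\,(u^\bt+o(1))+O(\lambda\ell).
\end{equation}
\end{lem}

\begin{proof}
Follow the solution as long as $p>0$ and $q<2\pi$. On this arc $q$ runs through an interval $[0,q_*)$. By \eqref{eq:energies}, $Y'\le\max|g|$. So $p^2=2V+2\eps Y$ is bounded, and then $Y'=O(1)$. In particular, $Y$ and $p$ extend continuously to $q_*$. If $p(q_*)>0$, the arc takes finite time, its maximality forces $q_*=2\pi$, and the turn is completed.

For $q\le\min(\pi,q_*)$ we have $p^2=2V+2\eps y+O(\eps q)$. Since $\eps q\le\sqrt\eps\,(\eps+q^2)$ and $V\ge2q^2/\pi^2$ there, this gives
\begin{equation}\label{eq:speed}
p^2=(1+o(1))\,(2\eps y+2V(q)).
\end{equation}
Hence $q_*>\pi$, and the bottom is reached in time $O\big(\int_0^\pi dq/(\sqrt\eps+q)\big)=O(\ell)$. By \eqref{eq:system}, $I$ changes by $O(\eps\ell)$ in time $O(\ell)$, so $I^\bt\in\mathcal I$.

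Let $\gamma$ be the separatrix orbit with data $(I^\bt,\theta^\bt,t^\bt)$, and fix $S>0$. As $p^\bt=2+O(\eps)$, Gronwall's inequality shows that the arc is $o(1)$-close to $\gamma$ for $|t-t^\bt|\le S$. The rest of either curve occupies $q$-intervals of total length at most $2q_0(-S)+o(1)$, and $q_0(-S)\to0$ as $S\to\infty$. We conclude that
\begin{itemize}
\item[$(*)$] each integral in \eqref{eq:integrals} changes by $o(1)$ when $\gamma$ is replaced by the arc, provided its integrand is $O(1)$ on the arc.
\end{itemize}
Since $\lambda/\eps=o(1)$, it follows from \eqref{eq:energies} that $Y(q_*)=y+M^\bt+o(1)$.

Under \eqref{eq:pass} we get $Y(q_*)\ge c_1/3$. Then $p(q_*)>0$, and the turn is completed. Arguing backwards from $q=2\pi$, we see that \eqref{eq:speed} holds on $[\pi,2\pi]$ with $y^+$ in place of $y$. So the whole turn takes time $O(\ell)$, and $V/p=O(1)$ on it. The formula for $K^+-K^-$ now follows from \eqref{eq:energies} and $(*)$.
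\end{proof}

\subsection{Dependence on the initial energy}
Consider a smooth family of solutions, parametrized by $y\in[c_1,c_2]$, that satisfy \eqref{eq:start} at a time $t^-(y)$ depending smoothly on $y$. While $p>0$, set
\[
\sigma=\partial_yt,\quad w=\partial_yY\quad\text{at fixed }q;\qquad
\eta=\partial_y\theta,\quad \zeta=(\eta,\dot\eta/\sqrt\eps)\quad\text{at fixed }t .
\]
Thus $w^-=1$ and $\dot\eta=\partial_yI$. We call the family \emph{admissible} if, for all $y$,
\begin{equation}\label{eq:cone}
-1/y\le\sigma^-\le0,\qquad |\zeta^-|\le\eps^{1/4}.
\end{equation}
In words, faster members pass the top no later than slower ones, and all members have almost the same rotator motion.

\begin{lem}\label{lem:derivative}
Let $\eps$ be small. For an admissible family with $I^-\in[I_1-2d,I_2]$,
\begin{equation}\label{eq:half}
\sigma^\bt=\sigma^--\frac1{2y}+o(1),\qquad |\zeta^\bt|\le2\eps^{1/4}.
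\end{equation}
At every $y$ satisfying \eqref{eq:pass} we also have
\begin{equation}\label{eq:full}
w^+=1+\sigma^\bt(DM)^\bt+o(1),\qquad
\sigma^+=\sigma^\bt-\frac{w^+}{2y^+}+o(1),\qquad
|\zeta^+|\le2\eps^{1/4}.
\end{equation}
\end{lem}

\begin{proof}
We assume \eqref{eq:pass}; without it, the same argument restricted to $[0,\pi]$ gives \eqref{eq:half}. At fixed $q$ we have $\partial_yp=\eps w/p$ and $\partial_y\theta=\eta+I\sigma$. At fixed $t$ we have $\partial_yq=-p\sigma$. Differentiating \eqref{eq:energies} and the last equation of \eqref{eq:system}, we obtain
\begin{equation}\label{eq:variational}
\begin{gathered}
\sigma'=-\frac{\eps}{p^3}\,w,\qquad
w'=(\sigma\,Dg+\eta\,\partial_\theta g)\sin q-\frac\lambda p\,w,\\
\ddot\eta=-\lambda\dot\eta+O\big(\eps(|\eta|+|\sigma|)\big).
\end{gathered}
\end{equation}
The last equation gives $|\zeta'|=O(\sqrt\eps/p)\,(|\zeta|+|\sigma|)$.

Put $r=\eps^{1/4}$. We have $\int_0^r\eps(2\eps y+q^2)^{-3/2}dq=r/(2y\sqrt{2\eps y+r^2})$. So \eqref{eq:speed} and its analogue on $[\pi,2\pi]$ yield
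\begin{equation}\label{eq:weights}
\begin{gathered}
\int_0^r\frac{\eps\,dq}{p^3}=\frac1{2y}+o(1),\qquad
\int_{2\pi-r}^{2\pi}\frac{\eps\,dq}{p^3}=\frac1{2y^+}+o(1),\\
\int_r^{2\pi-r}\frac{\eps\,dq}{p^3}=O(\eps/r^2)=o(1).
\end{gathered}
\end{equation}
Also $\int_0^{2\pi}dq/p=O(\ell)$. Thus the coefficients of the linear system for $(\sigma,w,\zeta)$ are bounded in $L^1(dq)$, and $\sigma,w,\zeta=O(1)$ by Gronwall's inequality. It follows that $\zeta$ changes by $O(\sqrt\eps\,\ell)$, so $|\zeta|\le2\eps^{1/4}$ throughout. Consequently
\begin{equation}\label{eq:w}
w(q)=1+\int_0^q\sigma\,Dg\,\sin q\,dq+o(1).
\end{equation}

By \eqref{eq:w}, $w=1+o(1)$ on $[0,r]$ and $w=w^++o(1)$ on $[2\pi-r,2\pi]$. Integrating the equation for $\sigma$ with the help of \eqref{eq:weights} gives the formulas for $\sigma^\bt$ and $\sigma^+$. It also shows that $\sigma=\sigma^\bt+o(1)$ on $[r,2\pi-r]$. Inserting this into \eqref{eq:w} and using $(*)$ gives the formula for $w^+$.
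\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
There exists $\bar\rho\in(0,1]$ such that the following holds for all small $\eps$ and $0\le\lambda\le\bar\rho\eps/\ell$. Every admissible family with $I^-\in[I_1-2d,I_2]$ has a subfamily whose members complete the turn with
\[
K^+-K^-\ge\mu\eps/2,
\]
and which is again admissible at the times $t^+$, when parametrized by $y^+$ and with $q$ reduced by $2\pi$.
\end{prop}

\begin{proof}
\emph{Selection of the subfamily.} By \eqref{eq:cone}, \eqref{eq:half} and \eqref{eq:constants},
\begin{equation}\label{eq:sweep}
\frac{dt^\bt}{dy}=\sigma^\bt\le-\frac1{3y}\le-\frac4\mu .
\end{equation}
So $t^\bt$ sweeps monotonically an interval of length at least $\frac13\log(c_2/c_1)=L$. Let $\nu=I^\bt(c_2)\in\mathcal I$. Since $\sigma^\bt=O(1)$ and $\zeta^\bt=o(1)$, we obtain successively
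\[
\frac{dI^\bt}{dy}=\dot I^\bt\sigma^\bt+\dot\eta^\bt=o(1),\qquad
\frac{d}{dy}(\theta^\bt-\nu t^\bt)=(I^\bt-\nu)\sigma^\bt+\eta^\bt=o(1).
\]
Thus $(I^\bt,\theta^\bt,t^\bt)$ follows, up to $o(1)$, a segment as in Lemma \ref{lem:phase}. That lemma gives an interval of values of $y$ on which
\[
u^\bt\ge\mu+o(1),\qquad |(DM)^\bt|\ge\mu+o(1),
\]
and such that $y+M^\bt$ is negative at one end and larger than $2c_2=\mu/6$ at the other. Choose a closed subinterval $J$ that $y+M^\bt$ maps onto $[c_1/2,2c_2]$. On $J$ condition \eqref{eq:pass} holds, so the turn is completed. By \eqref{eq:change}, the image of $J$ under the smooth function $y^+$ contains $[c_1,c_2]$.

\smallskip
\emph{Growth of the energy.} By \eqref{eq:change}, on $J$ we have $K^+-K^-\ge\eps(\mu-C_0\bar\rho+o(1))$, where $C_0>0$ does not depend on $\bar\rho\le1$. We take $\bar\rho=\min\{1,\mu/(4C_0)\}$.

\smallskip
\emph{Admissibility.} By \eqref{eq:full} and \eqref{eq:sweep}, on $J$ we have
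\[
\Big|\frac{dy^+}{dy}\Big|=|w^+|\ge\mu|\sigma^\bt|-1+o(1)\ge\frac\mu2\,|\sigma^\bt|\ge2 .
\]
So $y^+$ maps a subinterval of $J$ diffeomorphically onto $[c_1,c_2]$, and this subinterval defines our subfamily. Passing to the parameter $y^+$ divides $\sigma$ and $\zeta$ by $w^+$. By \eqref{eq:full}, $|\zeta^+/w^+|\le\eps^{1/4}$. Since $2/\mu=1/(6c_2)\le1/(6y^+)$, we also have
\[
\Big|\frac{\sigma^+}{w^+}+\frac1{2y^+}\Big|\le\Big|\frac{\sigma^\bt}{w^+}\Big|+o(1)\le\frac2\mu+o(1)\le\frac1{2y^+}.
\]
These are the conditions \eqref{eq:cone}.
\end{proof}

\subsection{Existence of diffusing orbits}
Start at time $t=0$ with the family
\[
q=0,\qquad p=\sqrt{2\eps y},\qquad \theta=0,\qquad I=I_1-d,\qquad y\in[c_1,c_2].
\]
It is admissible, since $\sigma^-=0$ and $\zeta^-=0$. Apply Proposition \ref{prop:step} repeatedly. After $n$ applications we are left with a subinterval of the original solutions, each of which has made $n$ turns. At the end of the last turn $I>0$, by Lemma \ref{lem:turn}. Since $|K-I^2/2|\le\eps|a_{10}|$, at that moment we also have
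\begin{equation}\label{eq:growth}
I^2\ge(I_1-d)^2+n\mu\eps-4\eps|a_{10}| .
\end{equation}
In particular $I\ge I_1-2d$, if $\eps$ is small. So the proposition applies once more, unless some member has $I>I_2$. By \eqref{eq:growth}, the latter happens for some $n=O(1/\eps)$.

That member is a solution of \eqref{eq:system} with $I(0)<I_1$ and $I(T)>I_2$, where $T$ is the end of its $n$-th turn. By Lemma \ref{lem:turn}, each turn lasts $O(\ell)$ and has $Y=O(1)$. Hence $T=O(\ell/\eps)$, and $p^2/2-V(q)=O(\eps)$ on $[0,T]$. \qed

\end{document}
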